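\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\newcommand{\Os}{\overline{\Omega^*}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ext}{ext}

\begin{document}

\title[Singularities of optimal transport to non-convex polytopes]
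{Size and rectifiability of singularities in optimal transport to non-convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study optimal transport between uniform densities when the target is a non-convex polyhedral domain in $\R^n$. We prove that the closed singular set has locally finite $(n-1)$-dimensional measure, and finite measure if the source is convex. Its non-smooth part has locally Minkowski dimension at most $n-2$, and is $(n-2)$-rectifiable when the boundary of the target is a topological manifold. The proofs rest on a uniform $C^{1,1-\ep}$ estimate for the dual potential, which is optimal, and on a $C^{1,\alpha}$ estimate for its gradient along the edges of the target.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ and $\Omega^*$ be bounded open sets of equal volume in $\R^n$, $n\ge2$. Brenier \cite{Br} showed that the optimal map between them for the quadratic cost is the gradient of a Lipschitz convex function $u$, with
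\begin{equation}\label{eq:bre}
(Du)_\sharp\chi_\Omega=\chi_{\Omega^*}.
\end{equation}
The inverse map is the gradient of $v(y):=\sup_{x\in\Omega}\{x\cdot y-u(x)\}$. When $\Omega^*$ is not convex, $Du$ can be discontinuous \cite{C92}. We write
\[
A:=\{x\in\Omega: u\text{ is not differentiable at }x\},\qquad \Sigma:=\overline A\cap\Omega .
\]

Throughout, $\Omega^*$ is \emph{polyhedral}: it is the interior of a finite union of $n$-dimensional compact convex polytopes. A point of $\partial\Omega^*$ is a \emph{facet point} if the tangent cone of $\Os$ there is a half-space. It is an \emph{edge point} if the translations preserving this cone form a space of dimension $n-2$. The remaining boundary points form a compact set $\mathcal S$, contained in finitely many $(n-3)$-planes. We say that $\Omega^*$ has \emph{simple edges} if the cone at each edge point is the product of a single planar sector with $\R^{n-2}$. This holds whenever $\partial\Omega^*$ is a topological manifold. Following \cite[Section 5]{CLL}, let $\Sigma_{\rm reg}$ be the set of $x\in\Omega$ for which $\partial u(x)$ is a segment joining two distinct facet points, and put
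\[
E:=\Sigma\setminus\Sigma_{\rm reg}.
\]

In the plane, the structure of $A$ was studied by Yu \cite{Yu} and Figalli \cite{F}. For polygonal targets, Chen, Li and Liu \cite{CLL} proved that $A$ is a smooth curve away from finitely many points, and they conjectured an analogue in $\R^n$. The conjecture was recently proved by Chen, Li, Li, Liu and Wu \cite{CLLLW}: $\Sigma$ is a smooth hypersurface near each point of $\Sigma_{\rm reg}$, and the Hausdorff dimension of the remaining set is at most $n-2$. McCann and Rakshit \cite{McR} proved that $\Sigma$ has finite length when $n=2$, allowing bounded positive densities. See \cite{KM,CL} for targets with separated components, and \cite{CLLLW2} for the bound $\dim_\HH\Sigma\le n-1$ for smooth domains.

For $n\ge3$ these results leave open whether $\Sigma$ has locally finite area, and they give no structure to $E$. Our first result addresses both points. Call a set $X$ \emph{admissible} if either $X$ is a compact subset of $\Omega$, or $\Omega$ is convex and $X=\overline\Omega$.

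\begin{theorem}\label{thm:main}
Let $\Omega$ be bounded and open, let $\Omega^*$ be polyhedral with $|\Omega^*|=|\Omega|$, and let $u$ be a convex solution of \eqref{eq:bre}. Let $X$ be admissible.
\begin{itemize}
\item[(i)] $|(\Sigma\cap X)+B_r|\le Cr$ for $0<r<1$. In particular $\HH^{n-1}(\Sigma\cap X)<\infty$, and $\HH^{n-1}(\Sigma)<\infty$ if $\Omega$ is convex.
\item[(ii)] $|(E\cap X)+B_r|\le C_\ep r^{2-\ep}$ for $0<r<1$ and every $\ep>0$.
\item[(iii)] If $n\ge3$ and $\Omega^*$ has simple edges, then $E$ is countably $\HH^{n-2}$-rectifiable. Moreover, outside a relatively closed set of Hausdorff dimension at most $n-3$, the set $\Sigma\setminus A$ is an $(n-2)$-dimensional submanifold of class $C^{1,1/6}$.
\end{itemize}
\end{theorem}

Thus $\HH^{n-2}$ is $\sigma$-finite on $E$ in case (iii). We do not prove that it is locally finite; see Section \ref{sec:conj}. Our second result is the estimate behind Theorem \ref{thm:main}.

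\begin{theorem}\label{thm:est}
Under the same hypotheses, for every $\ep\in(0,1)$ there is a constant $C$ with the following property. If $x\in X$ and $y\in\partial v^*(x)$, where $v^*$ is the Legendre transform of $v$, then $v$ is differentiable at $y$ and
\[
|x'-x|\le C|y'-y|^{1-\ep}\qquad\forall\,y'\in\R^n,\ x'\in\partial v(y').
\]
If also $y\in\Omega^*$, then $v$ is smooth near $y$ and $|D^2v(y)|\le C\dist(y,\partial\Omega^*)^{-\ep}$. In particular, when $\Omega$ is convex, $Dv\in C^{1-\ep}(\R^n)$ and $v\in W^{2,p}(\Omega^*)$ for all $p<\infty$.
\end{theorem}

\begin{remark}
A pointwise version of the first estimate is \cite[Theorem 4.1]{CLLLW}. There $\dim\partial u(x)\le1$, and the constant depends on the point. That suffices for bounds on Hausdorff dimension, but not for bounds on measure. Global $W^{2,p}$ estimates for all $p$ were known when both domains are convex \cite{SY,CT}. For non-convex polygons in the plane, Hu and Li \cite{HL} obtained $W^{2,1+\ep}$; see \cite{MR} for curved holes. One cannot take $\ep=0$ in Theorem \ref{thm:est}, by Remark \ref{rem:sharp}.
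\end{remark}

We use the monotonicity formula of Collins and Tong \cite{CT}. We also use the idea of averaging its defect over scales, which \cite{CLLLW} applies to this problem and credits to Chen, Li and Wang. The obstacle to a uniform estimate is that the formula needs a point about which the relevant part of the target is star-shaped. We change this point as the scale decreases, and show that the argument has to be restarted only a bounded number of times. Along an edge we then run an improvement of flatness for the tangential derivatives of $v$. This combines Caffarelli's use of Pogorelov's estimate \cite{C96} with a contact set argument in the style of Savin \cite{S}.

Section \ref{sec:pre} fixes notation and collects facts about sections. Theorem \ref{thm:est} is proved in Section \ref{sec:est}, parts (i) and (ii) of Theorem \ref{thm:main} in Section \ref{sec:size}, and part (iii) in Section \ref{sec:edge}. Section \ref{sec:conj} states the question that remains, and Section \ref{sec:app} contains two auxiliary lemmas.

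\section{Preliminaries}\label{sec:pre}

We replace $u$ by $v^*$. This does not change $u$ in $\Omega$, and makes it $+\infty$ outside the convex hull of $\overline\Omega$. Then $y\in\partial u(x)$ if and only if $x\in\partial v(y)$. The Monge--Amp\`ere measure of a convex function $w$ is denoted by $\mu_w$; its standard properties can be found in \cite{Fb}. We use the following known results.

\begin{itemize}
\item[(K1)] $Du$ and $Dv$ are mutually inverse, smooth, volume preserving diffeomorphisms between open subsets of full measure of $\Omega$ and $\Omega^*$ \cite{FK}. Consequently $\ext\partial u(x)\subset\Os$ for $x\in\Omega$. If $\Omega$ is convex, then $\mu_v=\chi_{\Omega^*}dy$ in $\R^n$ \cite{C92}.
\item[(K2)] $u$ is strictly convex in $\Omega$. In a neighbourhood of each point of $\partial u(\Omega)$, the function $v$ is $C^1$ and $\mu_v=\chi_{\Omega^*}dy$ \cite[Theorem 3.1]{CLLLW}.
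\end{itemize}
The smoothness of $\Sigma$ along $\Sigma_{\rm reg}$ is not used in any proof.

Take the hyperplanes spanned by the facets of the polytopes defining $\Omega^*$. They cut $\Os$ into compact convex $n$-dimensional cells $P_1,\dots,P_N$ with disjoint interiors. Let $\Gamma$ be the set of points of $\Os$ lying on at least two of these hyperplanes. It is a finite union of polytopes of dimension at most $n-2$.

Fix an admissible $X$. When a point $x_0\in X$ is under consideration, we translate it to $0$ and arrange that $u(0)=0$, so that $\min v=0$. Constants never depend on $x_0$. For $y\in\R^n$ and $t>0$ put
\begin{gather*}
u_y(x):=u(x)-x\cdot y,\qquad \psi_y(x):=x\cdot(Du(x)-y)=u_y(x)+v(Du(x)),\\
S_t(y):=\{u_y\le t\},\qquad R_t:=\{v\le t\},\qquad
\|\eta\|_{t,y}:=\frac1t\max_{x\in S_t(y)}|x\cdot\eta| .
\end{gather*}
Note that $\psi_y\ge u_y\ge-v(y)$.

There is $t_0\in(0,1/3)$, independent of $x_0$, such that $S_{t_0}(y)\subset\Omega$ up to a null set for all $y\in R_{t_0}$. This is clear if $\Omega$ is convex. If $X\Subset\Omega$, the inclusion holds exactly, by (K2) and compactness: otherwise a limit of such sections would contain a segment in $\Omega$ on which $u$ is affine. All heights below are at most $t_0$.

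If $G$ is a convex body, $G'\subset G$, and $\ell$ is linear, then
\begin{equation}\label{eq:slab}
|G'|\,\osc_G\ell\le n\,|G|\,\osc_{G'}\ell .
\end{equation}
Indeed, $|G|$ is at least $1/n$ times the width of $G$ times the area of its largest slice.

\begin{lemma}\label{lem:basic}
Let $y\in R_t$, $S=S_t(y)$ and $\|\cdot\|=\|\cdot\|_{t,y}$.
\begin{itemize}
\item[(a)] $S_{\lambda t}(y)\subset\lambda S$ for $\lambda\ge1$. Hence $\|\eta\|_{t,y}$ is non-increasing in $t$, and $|x\cdot\eta|\le\|\eta\|\max\{t,u_y(x)\}$ for all $x$. Also $S\subset S_{(1+\|y'-y\|)t}(y')$ for all $y'$.
\item[(b)] $|S|\le C_nt^{n/2}$ and $\int_S\|Du-y\|\,dx\le C_n|S|$.
\item[(c)] $\{\psi_y\le t\}\subset S$. Almost everywhere in $\frac12S$ we have $\psi_y\le t+v(y)$ and $v(Du)\le3t$.
\item[(d)] If $Q\subset\Os$ is convex and contains $y$, then $|Q\cap R_t|\le2^n|S|$.
\item[(e)] If $\|\eta\|\le1$, then $v(y\pm\eta)\le v(y)+t$. If $y\pm\eta\in R_t$, then $\|\eta\|\le2$.
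\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from convexity and $u_y(0)=0$. On $S$ we have $|u_y|\le t$. After normalising $S$ by John's lemma, the gradient of $u_y/t$ is bounded in $L^1$, and is bounded on an inner ball. Since $Du$ preserves volume, this gives (b). Part (c) follows from $u_y(x)\le\psi_y(x)\le u_y(2x)-u_y(x)$.

For (d), let $y'\in Q\cap R_t$, $z=(y+y')/2$ and $x=Dv(z)$. Then
\[
u_y(x)\le x\cdot(z-y)\le v(y')-v(z)\le t.
\]
So $Dv$ maps $\frac12(y+Q\cap R_t)$ into $S$, preserving volume. Part (e) follows from (a) and $v(y\pm\eta)=\sup_x\{\pm x\cdot\eta-u_y(x)\}$.
\end{proof}

\section{A uniform estimate for the sections}\label{sec:est}

Fix $y$ and write $\psi=\psi_y$. For $\omega\in\mathbb S^{n-1}$, let $g(s)\in(-\infty,\infty]$ be the right derivative of $s\mapsto u_y(s\omega)$. For $a>0$ let
\[
\rho(\omega,a):=\sup\{s>0:sg(s)<a\},\qquad \sup\emptyset:=0.
\]
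Since $g$ is non-decreasing, $\{\psi<a\}=\{s\omega:s<\rho(\omega,a)\}$ up to a null set. For the same reason $\rho(\omega,a)\le\rho(\omega,\lambda a)\le\lambda\rho(\omega,a)$ when $\lambda\ge1$. So $\rho$ is locally Lipschitz in $a$, and
\[
\beta:=a\,\partial_a\rho/\rho\in[0,1].
\]
Let $d\pi=\rho^n\,d\omega\,da$, and let $\langle\cdot\rangle_t$ denote the $\pi$-average over $\{0<a<t\}$. For $e\in\R^n\setminus\{0\}$ define
\begin{gather*}
G(t):=\int_0^t|\{\psi<a\}|\,da,\qquad G_e(t):=\int_0^t\!\int_{\{\psi<a\}}|e\cdot x|\,dx\,da,\\
\Phi(t):=t^{-1-n/2}G(t),\qquad \DD(t):=\langle(2\beta-1)^2\rangle_t .
\end{gather*}
The defect $\DD$ is invariant under linear changes of variables. If $v(y)\le t/4$, Lemma \ref{lem:basic} gives $\frac18S_t(y)\subset\{\psi\le t/2\}$ and $\{\psi\le t\}\subset S_t(y)$. Therefore, with dimensional constants,
\begin{equation}\label{eq:comp}
\Phi(t)\approx t^{-n/2}|S_t(y)|\le C_n,\qquad G_e(t)/G(t)\approx\max_{S_t(y)}|e\cdot x| .
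\end{equation}

\begin{definition}
Let $0<\delta\le1/4$. The point $y$ is \emph{$\delta$-central at height $t$} if $v(y)\le\delta t$ and $\Os=Q_1\cup\dots\cup Q_l\cup Q'$, where:
\begin{itemize}
\item the $Q_i$ are convex with disjoint interiors, and each contains a point $z_i$ with $\|z_i-y\|_{t,y}\le\delta$;
\item $\|z-y\|_{t,y}\ge1/\delta$ for all $z\in Q'$.
\end{itemize}
\end{definition}

The next lemma is a perturbed form of the monotonicity formula of \cite{CT}; compare \cite[Section 4]{CLLLW}.

\begin{lemma}\label{lem:mono}
If $y$ is $\delta$-central at height $t$, then
\begin{equation}\label{eq:mono}
-t(\log\Phi)'\ge\frac n4\DD-C_n\delta,\qquad
\Big|t\Big(\log\frac{G_e}{G}\Big)'-\frac12\Big|\le C_n\sqrt{\DD}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\pi(\{a<t\})=nG(t)$. Integration by parts in $a$ gives
\begin{equation}\label{eq:der}
\frac{tG'}G=1+n\langle\beta\rangle_t,\qquad
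\frac{tG_e'}{G_e}=1+(n+1)\frac{\langle\beta\rho|e\cdot\omega|\rangle_t}{\langle\rho|e\cdot\omega|\rangle_t}.
\end{equation}
By \eqref{eq:comp}, $\rho|e\cdot\omega|\le C_n\langle\rho|e\cdot\omega|\rangle_t$ for $a<t$. The second inequality in \eqref{eq:mono} now follows from the Cauchy--Schwarz inequality.

For the first, let $t'=(1+\delta)t$ and $\psi^i(z)=(z-z_i)\cdot Dv(z)$. Along a ray from $z_i$, $\psi^i$ is the arclength $s$ times a non-decreasing function. So the derivative of $s^n(t'-\psi^i)_+$ has a non-positive singular part. This function is non-negative and vanishes at $s=0$. Integrating over the rays in $Q_i$, we obtain
\begin{equation}\label{eq:yside}
\int_{Q_i\cap\{\psi^i<t'\}}\big(\psi^i+(z-z_i)\cdot D^2v\,(z-z_i)\big)\,dz\le n\int_{Q_i}(t'-\psi^i)_+\,dz .
\end{equation}
Change variables by $z=Du(x)$, and put $H=D^2u(x)$ and $\xi=Du(x)-z_i$. Then $\psi^i=x\cdot\xi$, and $|\psi^i-\psi|\le\delta\max\{t,\psi\}$ by Lemma \ref{lem:basic}(a). Thus $\psi<t$ implies $\psi^i<t'$. Conversely, $\psi^i<t'$ implies $\psi\le2t$, $|\psi^i-\psi|\le2\delta t$ and $\psi^i\ge-3\delta t$. Since $\psi\ge-\delta t$ and $t|S_{2t}(y)|\le C_nG(t)$, summing \eqref{eq:yside} yields
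\begin{equation}\label{eq:sum}
\sum_i\int_{\{0<\psi<t,\ Du\in Q_i\}}(\psi^i+\xi\cdot H^{-1}\xi)\,dx\le(n+C_n\delta)G(t).
\end{equation}

The map $(\omega,a)\mapsto x=\rho\omega$ pushes $(\beta/a)\pi$ forward to Lebesgue measure on $\{\psi>0\}$. At the points where $u$ is smooth, $a=\psi$ and $\beta=\psi/(\psi+x\cdot Hx)$. We use the inequality $\xi\cdot H^{-1}\xi\ge4\beta\,x\cdot\xi-4\beta^2x\cdot Hx$. It shows that the integrand in \eqref{eq:sum} is at least $\psi(1+4\beta^2)-5\delta t$. By Lemma \ref{lem:basic}(b), the set $\{\psi<t,\ Du\in Q'\}$ has measure at most $C_n\delta|S_t(y)|$. Hence
\[
\int_{\{a<t\}}(\beta+4\beta^3)\,d\pi=\int_{\{0<\psi<t\}}\psi(1+4\beta^2)\,dx\le(n+C_n\delta)G(t).
\]
Since $\beta+4\beta^3=4\beta-1+(1+\beta)(2\beta-1)^2$, we get $\langle\beta\rangle_t\le\frac12-\frac14\DD+C_n\delta$. We conclude by \eqref{eq:der}.
\end{proof}

Let $y_j$ be a minimum point of $v$ on $P_j$, and let $t_j:=v(y_j)$. The following lemma shows that these $N$ points control all sections.

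\begin{lemma}\label{lem:dom}
There is $C_0=C_0(n,N)$ such that, if $y\in R_t$ and $C_0t\le t_0$, then $t_j\le C_0t$ and $S_t(y)\subset S_{C_0t}(y_j)$ for some $j$.
\end{lemma}

\begin{proof}
Let $z\in R_\tau$. By Lemma \ref{lem:basic}(b),(c), there are an index $j$ and a set $Z\subset P_j\cap R_{3\tau}$ such that
\[
|Z|\ge c|S_\tau(z)|,\qquad \|z'-z\|_{\tau,z}\le C\quad\forall\,z'\in Z.
\]
In particular $S_\tau(z)\subset S_{\Lambda\tau}(z')$ for $z'\in Z$, where $\Lambda=C+3$.

Put $z_0=y$ and $\tau_k=\Lambda^kt$. For $k=0,\dots,N$, apply this observation to $(z_k,\tau_k)$ to get $j_k$ and $Z_k$, and pick $z_{k+1}\in Z_k$. The sets $S^k:=S_{\tau_k}(z_k)$ increase with $k$. There are $k<l\le N$ with $j_k=j_l=:j$. Let $P'=P_j\cap R_{\tau_{N+1}}$, so that $z_{k+1}\in P'$ and $Z_l\subset P'$. By Lemma \ref{lem:basic}(d),(a),
\[
|P'|\le2^n|S_{\tau_{N+1}}(z_{k+1})|\le C|S^{k+1}|\le C|S^l|\le C|Z_l| .
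\]
For $x\in S^l$, the function $z\mapsto x\cdot(z-z_l)$ is bounded by $Ct$ on $Z_l$. By \eqref{eq:slab} it is bounded by $Ct$ on $P'$, which contains $y_j$. So $S_t(y)\subset S^l\subset S_{Ct}(y_j)$.
\end{proof}

The next lemma will be used to move away from a point that is not central. For $\eta\neq0$ put
\[
s_\pm(\tau):=\sup\{s\ge0:y\pm s\eta\in R_\tau\}.
\]
These functions are non-decreasing. If $v(y)\le\tau/2$, Lemma \ref{lem:basic}(e) and convexity give
\begin{equation}\label{eq:spm}
\frac1{2\|\eta\|_{\tau,y}}\le\min\{s_+(\tau),s_-(\tau)\}\le\frac2{\|\eta\|_{\tau,y}} .
\end{equation}

\begin{lemma}\label{lem:switch}
Given $\delta\in(0,1/4]$, there are $\kappa>0$ and $C_\delta$ with the following property. Suppose $y\in R_\tau$, $C_\delta\tau\le t_0$, and
\[
\|\eta\|_{\tau,y}\le1/\delta,\qquad s_+(\tau)\le2/\delta,\qquad s_+(2\tau)\le(1+\kappa)s_+(\tau).
\]
Then for some $l$ we have $t_l\le C_\delta\tau$, $S_\tau(y)\subset C_\delta S_\tau(y_l)$ and $|S_\tau(y_l)|\ge2|S_\tau(y)|$.
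\end{lemma}

\begin{proof}
Let $z=y+s_+(\tau)\eta\in R_\tau$, $\Lambda=1+2\delta^{-2}$ and $S'=S_{\Lambda\tau}(z)$. Then $S_\tau(y)\subset S'$. Apply \eqref{eq:spm} at the point $z$ and height $2\tau$. It gives $\|\eta\|_{2\tau,z}\ge\delta/(4\kappa)$. So the oscillation of $x\cdot\eta$ is at least $\delta\tau/(2\kappa)$ on $S'$, while it is at most $2\tau/\delta$ on $S_\tau(y)$. By \eqref{eq:slab},
\[
|S_\tau(y)|\le4n\kappa\delta^{-2}|S'|.
\]
Lemma \ref{lem:dom} gives $l$ with $t_l\le C_0\Lambda\tau$ and $S'\subset C_0\Lambda S_\tau(y_l)$. It remains to choose $\kappa$ so that $4n\kappa\delta^{-2}(C_0\Lambda)^n\le\frac12$.
\end{proof}

\begin{proposition}\label{prop:diam}
Let $d(t):=\sup\{\diam S_t(y):y\in R_t\}$. For every $\ep>0$ there is $C_\ep$, independent of $x_0\in X$, such that $d(t)\le C_\ep t^{1/2-\ep}$ for $0<t\le t_0/2$.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1/4]$, and put $\vartheta(t)=\log^+(d(t)/\sqrt t)$. For each $j$ with $t_j\le t_0$ and each $i$, the function
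\[
\Delta_{ji}(t):=\min_{z\in P_i}\|z-y_j\|_{t,y_j}
\]
is non-increasing. So $\{t:\delta<\Delta_{ji}(t)<1/\delta\}$ is an interval. The endpoints of these intervals and the numbers $t_j$ divide $(0,t_0/2)$ into at most $K:=2N^2+N+1$ intervals. It is essential that $K$ depends neither on $\delta$ nor on $x_0$.

Let $(t_-,t_+)$ be one of these $K$ intervals. We claim that, for $t\in[t_-,t_+)$, $t>0$, and $s=\log(1/t)$,
\begin{equation}\label{eq:rec}
\vartheta(t)\le\vartheta(t_+)+C_\delta+C\sqrt{s\,(1+\vartheta(t_+)+\delta s)},
\end{equation}
with $C$ independent of $\delta$. Since $d$ is non-decreasing, we may assume that $t_+/t$ exceeds any given constant depending on $\delta$. All heights in Step 1 are then less than $t_+$.

\emph{Step 1. Finding a central point.} Call $j$ \emph{active} if $t_j<t_+$; then $t_j\le t_-\le t$. Call an active $j$ \emph{good} if no $\Delta_{ji}$ takes values in $(\delta,1/\delta)$ on $(t_-,t_+)$. If $j$ is good, $y_j$ is $\delta$-central at every height in $[t/\delta,t_+)$.

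Consider the heights $\tau_m=2^mt/\delta$ for $0\le m\le M$, where $M$ depends on $\delta$ and is chosen below. Let $j$ be active but not good, and let $i$ be an index for which $\Delta_{ji}\in(\delta,1/\delta)$ on $(t_-,t_+)$. Choose $\eta\in P_i-y_j$ realising $\Delta_{ji}(\tau_0)$. Then $\delta<\|\eta\|_{\tau_m,y_j}<1/\delta$ for all $m$. Define $s_\pm$ using $y_j$ and $\eta$. By \eqref{eq:spm}, after replacing $\eta$ by $-\eta$ if necessary,
\[
\delta/2\le s_+(\tau_0)\le s_+(\tau_M)\le2/\delta .
\]
Hence $s_+(\tau_{m+1})>(1+\kappa)s_+(\tau_m)$ for at most $\log(4\delta^{-2})/\log(1+\kappa)$ values of $m$.

If $M$ is large, there is therefore one height $\tau=\tau_m$ at which Lemma \ref{lem:switch} applies to every active $y_j$ that is not good. It replaces $j$ by an active index whose section of height $\tau$ has strictly larger volume. After at most $N$ replacements we reach a good index. Together with Lemma \ref{lem:dom}, this gives
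\begin{equation}\label{eq:good}
d(t)\le d(\tau)\le C_\delta\max_{l\text{ good}}\diam S_\tau(y_l).
\end{equation}

\emph{Step 2. The estimate at a central point.} Let $l$ be good. By Lemma \ref{lem:basic}(e), $R_{2t_+}$ contains the ball about $y_l$ of radius $\sqrt{t_+}\,e^{-\vartheta(t_+)}$. A fixed fraction of this ball lies in $P_l$. So Lemma \ref{lem:basic}(d) and \eqref{eq:comp} give $\Phi(t_+)\ge ce^{-n\vartheta(t_+)}$ at $y_l$.

Since $\Phi(\tau)\le C_n$, the first inequality in \eqref{eq:mono} yields
\[
\int_\tau^{t_+}\DD(a)\,\frac{da}a\le C(1+\vartheta(t_+)+\delta s).
\]
Integrate the second inequality in \eqref{eq:mono}, and use the Cauchy--Schwarz inequality and \eqref{eq:comp}. We obtain
\[
\frac{\diam S_\tau(y_l)}{\sqrt\tau}\le C\,\frac{d(t_+)}{\sqrt{t_+}}\exp\Big(C\sqrt{s\,(1+\vartheta(t_+)+\delta s)}\Big).
\]
With \eqref{eq:good}, this proves \eqref{eq:rec}.

\emph{Step 3. Conclusion.} We have $\vartheta(t_0/2)\le C$. Applying \eqref{eq:rec} at most $K$ times gives
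\[
\limsup_{t\to0}\ \sup_{x_0\in X}\frac{\vartheta(t)}{\log(1/t)}\le f_\delta^{\circ K}(0),\qquad f_\delta(z):=z+C\sqrt{z+\delta}.
\]
The right-hand side tends to $0$ as $\delta\to0$.
\end{proof}

From now on $\ep>0$ is small and may be renamed between statements. Constants may depend on it.

\begin{corollary}\label{cor:est}
Let $x\in X$ and $y\in\partial u(x)$, and put $v_y(z)=v(z)-v(y)-x\cdot(z-y)$. Then
\begin{align}
v_y(z)&\le C|z-y|^{2-\ep}&&\forall\,z\in\R^n,\label{eq:up}\\
|x'-x|&\le C|z-y|^{1-\ep}&&\forall\,z\in\R^n,\ x'\in\partial v(z).\label{eq:hol}
\end{align}
If $y\in P_j$, then with $x$ as the point $x_0$ we have $|S_t(y)|\ge ct^{n/2+\ep}$, and
\begin{align}
v_y(z)&\ge c|z-y|^{2+\ep}&&\forall\,z\in P_j,\label{eq:low}\\
|z-y|&\le C|x'-x|^{1-\ep}&&\forall\,z\in P_j,\ x'\in\partial v(z).\label{eq:inv}
\end{align}
\end{corollary}

\begin{proof}
Proposition \ref{prop:diam} gives $u(x')-u(x)-y\cdot(x'-x)\ge c|x'-x|^{2+\ep}$ for all $x'$. Duality gives \eqref{eq:up}. Adding the subgradient inequality at $x'$ gives \eqref{eq:hol}.

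By \eqref{eq:up}, the convex set $P_j\cap R_t$ contains a ball of radius $ct^{1/2+\ep}$. By Lemma \ref{lem:basic}(d),(b), its volume is at most $2^n|S_t(y)|\le Ct^{n/2}$. This bounds $|S_t(y)|$ from below, and shows that $\diam(P_j\cap R_t)\le Ct^{1/2-(n-1)\ep}$. The last bound is \eqref{eq:low}. Finally \eqref{eq:inv} follows from $v_y(z)\le(x'-x)\cdot(z-y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
The first assertion is \eqref{eq:hol}. Let $y\in\Omega^*$ and $r=\dist(y,\partial\Omega^*)$. Repeat the last argument with $B_r(y)$ in place of $P_j$, choosing $t$ by $t^{1/2-(n-1)\ep}=cr$. For $c$ small we get
\[
B_{ct^{1/2+\ep}}(y)\subset R_t\subset B_r(y).
\]
By (K1) or (K2), $\det D^2v=1$ in $R_t$ in the Alexandrov sense. The interior estimates in the normalised section show that $v$ is smooth near $y$, and that $|D^2v(y)|\le Ct^{-2\ep}\le Cr^{-5\ep}$. Every power $\dist(\cdot,\partial\Omega^*)^{-q}$ with $q<1$ is integrable in $\Omega^*$, so the remaining assertions follow.
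\end{proof}

\section{The size of the singular set}\label{sec:size}

\begin{lemma}\label{lem:K}
Let $x\in\Omega$ and $K=\partial u(x)$.
\begin{itemize}
\item[(a)] $K\cap\Os=\ext K$, and this set has at most one point in each $P_j$.
\item[(b)] If $K=\{y\}$ and $\Os$ is convex near $y$, then $x\notin\Sigma$. If $x\in\Sigma$, then $\ext K\subset\partial\Omega^*$.
\item[(c)] Let $x\in\Sigma\cap X$, $y\in\ext K$ and $\dist(y,\Gamma)\ge\rho>0$. Let $\nu$ be the inner unit normal of $\Omega^*$ at $y$. Then $K$ has another extreme point, and every such point $y'$ satisfies
\begin{equation}\label{eq:obl}
|y-y'|\ge c_0\rho,\qquad \nu\cdot(y-y')\ge c\rho^\ep|y-y'| .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:low}, $K$ meets each $P_j$ at most once. Suppose $y\in K\cap\Os$ is not extreme. By Lemma \ref{lem:basic}(e), $S_t(y)$ lies in a slab of width $Ct$. Then $|S_t(y)|\le Ct^{1+(n-1)(1/2-\ep)}$, which contradicts the lower bound in Corollary \ref{cor:est}.

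(b) For $x'$ near $x$, the extreme points of $\partial u(x')$ lie in a convex subset of $\Os$. So $\partial u(x')\subset\Os$, and it is a single point by (a). This proves the first statement. If $K$ meets $\Omega^*$, then $K$ is a point by (a), so the first statement gives the second.

(c) There is $c_0>0$ such that $B_{c_0\rho}(y)$ meets only one of the hyperplanes. Its intersection with $\Os$ is then a half-ball contained in a single $P_j$. By (b), $y'$ exists, and by (a) it lies outside this ball.

Let $z\in[y,y']$ with $|z-y|=c_0\rho/2$. Let $z'$ be the nearest point to $z$ in the half-ball, so that $|z-z'|=(\nu\cdot(y-z))_+$. Apply \eqref{eq:low} at $y$ and \eqref{eq:up} at $z\in K$:
\[
c|z'-y|^{2+\ep}\le v_y(z')=v_z(z')\le C|z'-z|^{2-\ep}.
\]
Hence $\rho\le C|z-z'|^{1-\ep}$, which gives \eqref{eq:obl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The set $\Gamma+B_{2\rho}$ can be covered by $C\rho^{2-n}$ balls of radius $c_0\rho/8$. By \eqref{eq:hol}, the points $x\in X$ for which $\partial u(x)$ meets one given such ball form a set of diameter at most $C\rho^{1-\ep}$. Taking $\rho=r$, we get
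\begin{equation}\label{eq:near}
\big|\{x\in X:\dist(\partial u(x),\Gamma)\le r\}+B_r\big|\le Cr^{2-n\ep}.
\end{equation}

Now let $\rho=2^kr\le C$ with $k\ge0$, and let $B$ be one of the balls at scale $\rho$. Let $\Sigma_B$ be the set of $x\in\Sigma\cap X$ for which $\partial u(x)$ has an extreme point $y\in B$ with $\rho<\dist(y,\Gamma)\le2\rho$. All these points $y$ lie on one hyperplane, with inner normal $\nu$.

Let $x,\tilde x\in\Sigma_B$ correspond to $y,\tilde y$. Let $y'$ be another extreme point of $\partial u(x)$. Monotonicity of $\partial u$ and \eqref{eq:obl} give
\[
(\tilde x-x)\cdot(\tilde y-y')\ge0,\qquad \nu\cdot(\tilde y-y')\ge c\rho^\ep|\tilde y-y'| .
\]
So $\nu\cdot(\tilde x-x)$ is at least $-C\rho^{-\ep}$ times the length of the component of $\tilde x-x$ orthogonal to $\nu$. Exchanging $x$ and $\tilde x$, we see that $\Sigma_B$ lies on a graph over $\nu^\perp$ with Lipschitz constant $C\rho^{-\ep}$. As $\diam\Sigma_B\le C\rho^{1-\ep}$,
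\[
|\Sigma_B+B_r|\le Cr\rho^{(n-1)(1-2\ep)}.
\]
Summing over $B$ and $k$, and using \eqref{eq:near},
\[
|(\Sigma\cap X)+B_r|\le Cr^{2-n\ep}+Cr\sum_\rho\rho^{1-2(n-1)\ep}\le Cr .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By \eqref{eq:near}, it is enough to consider the sets
\[
T_\rho:=\{x\in E\cap X:\rho<\dist(\ext\partial u(x),\Gamma)\le2\rho\},\qquad\rho=2^kr\le C.
\]
If $x\in T_\rho$, then $\partial u(x)$ has three extreme points $p_i(x)$, $i=1,2,3$, by Lemma \ref{lem:K} and the definition of $E$. By \eqref{eq:obl}, the triangle they span has sides at least $c_0\rho$ and angles at most $\pi-c\rho^\ep$. Label them so that the largest angle is at $p_1(x)$. The sine of this angle is at least $c\rho^\ep$.

We can divide $T_\rho$ into at most $C\rho^{2-n-4n\ep}$ classes of diameter at most $c_1\rho^{1+3\ep}$, on each of which $p_i(x)$ stays in a fixed cell for every $i$. By \eqref{eq:inv}, each $p_i$ varies by at most $\lambda:=Cc_1^{1-\ep}\rho^{1+\ep}$ on a class.

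Fix $x_*$ in a class, and let $x,\tilde x$ be any two points of that class. From $(\tilde x-x)\cdot(p_i(\tilde x)-p_k(x))\ge0$ for all $i,k$, we get
\[
|(\tilde x-x)\cdot(p_i(x_*)-p_1(x_*))|\le2\lambda|\tilde x-x|,\qquad i=2,3.
\]
If $c_1$ is small, the projection of $\tilde x-x$ on the plane of the triangle at $x_*$ therefore has length at most $\frac12|\tilde x-x|$. So each class lies on a $1$-Lipschitz graph of dimension $n-2$, and its $r$-neighbourhood has volume at most $C\rho^{n-2}r^2$. The sum over all classes and all $k$ is at most $Cr^{2-4n\ep}$.
\end{proof}

\section{Regularity along the edges}\label{sec:edge}

Let $y_0$ be an edge point with tangent cone $\CC=W\times L$, where $W$ is a planar sector and $L$ is a subspace of dimension $n-2$. Suppose $y_0\in\partial u(x_0)$ with $x_0\in\Omega$ and $\dim\partial u(x_0)\le1$. By Lemma \ref{lem:K}(a), there are two cases.
\begin{itemize}
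\item[(I)] $\partial u(x_0)=\{y_0\}$. We call every point of $y_0+L$ sufficiently close to $y_0$ a \emph{base point}.
\item[(II)] $\partial u(x_0)$ is a segment with endpoint $y_0$. The only \emph{base point} is $y_0$.
\end{itemize}

\begin{proposition}\label{prop:edge}
Let $n\ge3$. For each base point $y$ there is an injective linear map $M_y:L\to\R^n$ such that
\[
|Dv(y+\eta)-Dv(y)-M_y\eta|\le C|\eta|^{7/6}\qquad\text{for all small }\eta\in L,
\]
uniformly in $y$.
\end{proposition}

We take for $X$ a closed ball about $x_0$. We translate the base point and its image to the origin, and arrange that $u(0)=v(0)=0$, so $u,v\ge0$. In case (II), write $\partial u(0)=[0,\hat y]$ and $V=\hat y^\perp$. In case (I), put $V=\R^n$.

Choose $r_0$ small so that $\Os$ coincides with $\CC$ in $B_{2r_0}$. By Lemma \ref{lem:K}(a) and \eqref{eq:inv}, for small $|x|$ every extreme point $z$ of $\partial u(x)$ is of one of two kinds. Either it is \emph{near}, meaning $z\in\CC\cap B_{r_0}$, or we are in case (II) and it is \emph{far}, meaning
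\begin{equation}\label{eq:far}
|z-\hat y|\le C|x|^{1-\ep}.
\end{equation}

Choose a linear map $A_t$ such that $A_t^{-1}S_t(0)$ lies between two concentric balls of radii $1$ and $n$. Proposition \ref{prop:diam} and the volume bound in Corollary \ref{cor:est} give
\begin{equation}\label{eq:A}
|A_t|\le Ct^{1/2-\ep},\qquad |A_t^{-1}|\le Ct^{-1/2-\ep}.
\end{equation}
In particular $\|\eta\|_{t,0}\ge ct^{-1/3}|\eta|$. The set $\CC\cap B_{r_0}$ splits into at most two convex sets containing $0$. So $0$ is $Ct^{1/3}$-central at every small height $t$. By Lemma \ref{lem:mono}, for some $t_*>0$ and uniformly in the base point,
\begin{equation}\label{eq:dens}
c\le\Phi(t)\le C\quad(t\le t_*),\qquad\int_0^{t_*}\DD(t)\,\frac{dt}t\le C .
\end{equation}

\begin{lemma}\label{lem:blow}
Let $n\ge2$. Take a sequence of base points and heights $h_k\le k^{-2}$ with $\int_{h_k/k}^{kh_k}\DD\,dt/t\le1/k$. Along a subsequence, there are linear maps $A_k$ satisfying \eqref{eq:A} with $t=h_k$ for which the following hold. Put
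\[
v_k(y)=h_k^{-1}v(h_kA_k^{-T}y),\qquad u_k=v_k^*,\qquad\CC_k=A_k^T\CC .
\]
\begin{itemize}
\item[(a)] $\CC_k\to\CC_\infty$, where $\CC_\infty=\R^n$ in case {\rm(I)} and $\CC_\infty=\{y_n\ge0\}$ in case {\rm(II)}. The limit of $\partial\CC_k$ lies in $\{y_n=0\}$. In case {\rm(II)}, the direction of $A_k^T\hat y$ tends to $-e_n$.
\item[(b)] $v_k\to v_\infty=\frac12|\Pi y|^2$ locally uniformly, where $\Pi$ is the nearest point projection onto $\CC_\infty$. On bounded sets $\mu_{v_k}=f_k\chi_{\CC_k}dy$, with constants $f_k\to1$.
\item[(c)] For fixed $R$ and large $k$, $v_k(z)\ge R|z|/4$ whenever $z\in\CC_k$ and $|z|\ge R$. If $z_k\to y$, the near extreme points of $\partial u_k(Dv_k(z_k))$ tend to $\Pi y$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $A_k=A_{h_k}$. By \eqref{eq:comp} and the second inequality in \eqref{eq:mono}, $\{u_k\le\tau\}\subset B_{C\sqrt\tau}$ for $1/k\le\tau\le k$. So a subsequence of $v_k$ converges locally uniformly to a convex function with $0\le v_\infty\le C|y|^2$. Put $u_\infty=v_\infty^*$. Its domain has an interior point, since each $\{u_k\le1\}$ contains a unit ball. Moreover $u_k\to u_\infty$ in the interior of this domain, and $u_k\to\infty$ outside its closure.

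We have
\[
a\,\partial_a(a^{-n/2}\rho^n)=\tfrac n2a^{-n/2}\rho^n(2\beta-1).
\]
With $\psi_k=x\cdot Du_k$, the hypothesis on $\DD$ therefore implies that the symmetric difference of $\{\psi_k<a\}$ and $\sqrt a\,\{\psi_k<1\}$ tends to zero in measure, for each $a>0$. Thus $x\cdot Du_\infty$ is homogeneous of degree two, and so are $u_\infty$ and $v_\infty$.

By (K2), $\mu_{v_k}=f_k\chi_{\CC_k}dy$ on bounded sets, and $f_k=h_k^n/(\det A_k)^2\approx1$ by \eqref{eq:dens}. After rotations, $\CC_k\to\CC_\infty=W_\infty\times\R^{n-2}$ and $\mu_{v_\infty}=f\chi_{\CC_\infty}dy$ with $f>0$. The angle of $W_\infty$ is positive because $|\dom u_\infty|>0$. By Lemma \ref{lem:liou} in the appendix, $v_\infty$ is a positive definite quadratic form on $\CC_\infty$.

Compose $A_k$ with a fixed linear map so that this form is $\frac12|y|^2$; then $f=1$. Since $\mu_{v_\infty}$ is carried by the interior of $\CC_\infty$, the closure of $\dom u_\infty$ is $\CC_\infty$. So $\CC_\infty$ is convex and $v_\infty=\frac12|\Pi y|^2$.

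The first statement in (c) follows by convexity along rays. If $z\in\partial u_k(x)$, then $0\le v_k(z)\le x\cdot z$. Hence the near extreme points of $\partial u_k(x)$ are bounded when $x$ is bounded. Any limit $z$ of the points in (c) lies in $\CC_\infty$ and satisfies $Dv_\infty(z)=Dv_\infty(y)$, so $z=\Pi y$.

It remains to identify $\CC_\infty$. In case (I) all extreme points are near. So $u_k$ is locally bounded and $\CC_\infty=\R^n$. In case (II), rotate so that the direction of $A_k^T\hat y$ tends to $-e_n$. Then $v_\infty$ vanishes on the ray spanned by $-e_n$, so $\CC_\infty\subset\{y_n\ge0\}$. By \eqref{eq:far} and \eqref{eq:A}, for bounded $x$ the directions of the far extreme points of $\partial u_k(x)$ also tend to $-e_n$. Since $x\cdot z\ge0$, there are no far points when $x_n>0$ and $k$ is large. So $u_k(x)$ is bounded for such $x$, and $\CC_\infty=\{y_n\ge0\}$.
\end{proof}

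\begin{remark}\label{rem:sharp}
The function $v$ is not pointwise $C^{1,1}$ at $y_0$. Otherwise $S_t(0)\subset B_{C\sqrt t}$. By \eqref{eq:dens}, $\CC_\infty$ would then be an invertible linear image of $\CC$, contrary to Lemma \ref{lem:blow}(a).

Such points $y_0$ exist. Let $\Omega$ be a centred ball, and let
\[
\Omega^*=\{\,||y_1|-2|+|y_2|<1\}\times(-1,1)^{n-2}.
\]
Then $v$ is even in each variable, and Lemma \ref{lem:K}(a) gives $\partial u(0)=[-e_1,e_1]$.
\end{remark}

Fix a unit vector $e\in L$. For $a\in V$ put
\[
m(t,a):=\sup\{|v_e(y)-a\cdot y|:y\in\CC\cap B_{r_0}\cap R_t\}.
\]

\begin{lemma}\label{lem:imp}
There are $\theta\in(0,2^{-16}]$ and $k_0$, independent of $e$ and of the base point, with the following property. Suppose $t\le k_0^{-2}$ and $\int_{t/k_0}^{k_0t}\DD(\tau)\,d\tau/\tau\le1/k_0$. Let $a\in V$ and $\sigma>0$ satisfy
\begin{equation}\label{eq:hyp}
m(t,a)\le\sigma,\qquad|a|\,t^{15/16}\le\sigma .
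\end{equation}
Then there is $a'\in V$ with $m(\theta t,a')\le\theta^{7/8}\sigma$ and $|a'-a|\le\sigma t^{-5/8}$.
\end{lemma}

\begin{proof}
The number $\theta=\theta(n)$ is fixed in Step 3. Suppose that for each $k$ the statement fails with $k_0=k$, at a height $t=h_k$. Apply Lemma \ref{lem:blow}, and put
\[
w_k(y)=\sigma^{-1}(v_e(z)-a\cdot z),\qquad z=tA_k^{-T}y,
\]
where $e,a,\sigma$ depend on $k$. Then $w_k(0)=0$.

\emph{Step 1. Values outside the target.} Let $|y|\le1$ and $x=Dv(z)$. The function $v_e(z')-a\cdot z'$ is affine in $z'\in\partial u(x)$. Write $z=(1-\lambda)z^\flat+\lambda z^\sharp$, where $z^\flat$ and $z^\sharp$ are convex combinations of near and of far extreme points respectively. In case (I), $\lambda=0$.

In case (II), $|x|$, $|z|$ and $|z^\flat|$ are at most $Ct^{1/2-\ep}$, and hence so is $\lambda$. By \eqref{eq:far} and $a\cdot\hat y=0$,
\[
|a\cdot(z-z^\flat)|=\lambda|a\cdot(z^\sharp-z^\flat)|\le C|a|t^{1-3\ep}=o(\sigma).
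\]
So in both cases, up to an error $o(1)$, $w_k(y)$ is a convex combination of values of $w_k$ at points of $\CC_k$ close to $\Pi y$. In particular $|w_k|\le1+o(1)$ in $B_1$.

In the interior of $\CC_k$ we have $v_k^{ij}D_{ij}w_k=0$. By interior estimates, $v_k\to v_\infty$ smoothly on compact subsets of $\CC_\infty\setminus\{y_n=0\}$. So we may assume that $w_k$ converges locally uniformly in $B_1\cap\CC_\infty\setminus\{y_n=0\}$. Let $w_*(y)=\liminf_{k\to\infty,\,y'\to y}w_k(y')$, and let $w^*$ be the corresponding upper limit. We have shown that
\begin{equation}\label{eq:chord}
w_*(y)\ge w_*(\Pi y)\qquad\text{in }B_1.
\end{equation}

\emph{Step 2. The limit equation.} We claim that no smooth $\varphi$ has all of the following properties on a ball $O\Subset B_1$: $\Delta\varphi\ge c>0$; the function $\varphi+\Lambda v_\infty$ is convex for some $\Lambda>0$; and $w_*-\varphi$ has a strict minimum over $\overline O$ at the centre.

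Suppose there is such a $\varphi$. Rescale $v(\cdot+\tau e)-\tau a\cdot z$ in the same way as $v$, taking $\tau>0$ very small depending on $k$. This gives a convex function $\tilde v_k=v_k+\epsilon_k\tilde w_k$ with
\[
0<\epsilon_k\to0,\qquad\sup_{B_1}|\tilde w_k-w_k|\to0,\qquad\mu_{\tilde v_k}=f_k\chi_{\CC_k}dy .
\]
The last identity uses $e\in L$. Put $q_k=(1-\epsilon_k\Lambda)v_k+\epsilon_k(\varphi+\Lambda v_\infty)$, which is convex in $O$. Then
\[
\tilde v_k-q_k=\epsilon_k\big(\tilde w_k-\varphi+\Lambda(v_k-v_\infty)\big).
\]
Along a subsequence, for all $p$ in a fixed small ball, $\tilde v_k-q_k-\epsilon_kp\cdot y$ attains its minimum inside $O$. Let $Z_k$ be the set of these minimum points.

In the interior of $\CC_k$, off $\{y_n=0\}$, we have $\det D^2q_k\ge(1-\epsilon_k\Lambda)^nf_k$. So Lemma \ref{lem:abp} in the appendix gives
\[
c\,\epsilon_k^n\le(\epsilon_k\Lambda)^nf_k|Z_k\cap\CC_k| .
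\]
Thus $Z_k$ meets a fixed compact subset of $\CC_\infty\setminus\{y_n=0\}$. At such a point $D^2v_k=I+o(1)$ and
\[
D^2\tilde v_k\ge D^2q_k=D^2v_k+\epsilon_k(D^2\varphi+o(1)).
\]
Taking determinants gives $f_k\ge f_k(1+\epsilon_k(\Delta\varphi+o(1)))$, a contradiction. This proves the claim.

In the interior of $\CC_\infty$ the convexity condition holds for large $\Lambda$. So $w_*$ is superharmonic there.

In case (II), suppose that $\varphi$ touches $w_*|_{\CC_\infty}$ strictly from below at a point of $\{y_n=0\}$, where $\Delta\varphi>0$ and $\varphi_n=2\gamma>0$. Replace $\varphi$ by $\varphi-\gamma y_n+My_n^2$, with $M$ so large that $\varphi_{nn}>0$, and shrink the neighbourhood. Then $\varphi+\Lambda v_\infty$ is convex for large $\Lambda$. As $\varphi_n>0$, \eqref{eq:chord} shows that $\varphi$ touches $w_*$ strictly in a full neighbourhood. This contradicts the claim. So $w_*$ is a viscosity supersolution of the homogeneous Neumann problem, and its even reflection is superharmonic.

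\emph{Step 3. Conclusion.} Replacing $(e,a)$ by $(-e,-a)$, we see that $w^*$ is subharmonic, after even reflection in case (II). The functions $w_*$ and $w^*$ agree off a hyperplane. Each is the limit of its averages over small balls, so they agree everywhere. Thus $w_k(z_k)\to w(y)$ whenever $z_k\to y\in B_1\cap\CC_\infty$. Here $w$ is harmonic in $B_1$, $|w|\le1$, $w(0)=0$, and $w$ is even in $y_n$ in case (II).

Choose $\theta\le2^{-16}$ so that any such $w$ satisfies $|w-Dw(0)\cdot y|\le\frac12\theta^{7/8}$ for $|y|^2\le2\theta$. By Lemma \ref{lem:blow}(a) there are vectors $b_k\in A_k^{-1}V$ with $b_k\to Dw(0)$. Put $a'=a+\sigma t^{-1}A_kb_k\in V$. For large $k$, Lemma \ref{lem:blow}(b),(c) gives $m(\theta t,a')\le\theta^{7/8}\sigma$, and \eqref{eq:A} gives $|a'-a|\le\sigma t^{-5/8}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:edge}]
Consider the heights $\tau_i=\theta^i\tau_0$, with $\tau_0$ small. Start from $a_0=0$ and $\sigma_0=\diam\Omega$. By \eqref{eq:dens}, the hypothesis on $\DD$ in Lemma \ref{lem:imp} fails for only a bounded number of indices $i$. For these we put $(a_{i+1},\sigma_{i+1})=(a_i,\sigma_i)$. For the others we put $(a_{i+1},\sigma_{i+1})=(a_i',\theta^{7/8}\sigma_i)$. Condition \eqref{eq:hyp} is preserved in both cases, because $2\theta^{15/16}\le\theta^{7/8}$.

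Hence $\sigma_i\le C\tau_i^{7/8}$, and $a_i$ tends to a limit $a(e)$ with $|a_i-a(e)|\le C\tau_i^{1/4}$. By \eqref{eq:up}, each small $y$ lies in $R_{\tau_i}$ for some $\tau_i\approx|y|^{2-\ep}$. Therefore
\begin{equation}\label{eq:exp}
|v_e(y)-a(e)\cdot y|\le C|y|^{7/5}\qquad\text{for small }y\in\CC .
\end{equation}
This determines $a(e)$ uniquely, so $e\mapsto a(e)$ extends to a linear map $M$ on $L$. If $a(e)=0$, then $v(se)\le Cs^{12/5}$, contrary to \eqref{eq:low}. So $M$ is injective.

Let $s>0$ be small, and let $\eta\in\CC$ with $|\eta|=s^{6/5}$. Integrating \eqref{eq:exp} in the direction $e$ gives
\[
v(se+\eta)-v(se)-v(\eta)=s\,a(e)\cdot\eta+O(s^{12/5}).
\]
By \eqref{eq:up} at $0$ and at $se$, the left-hand side equals $Dv(se)\cdot\eta+O(|\eta|^{2-\ep})$. Divide by $|\eta|$. Since $\CC$ has interior points, we obtain $|Dv(se)-s\,a(e)|\le Cs^{7/6}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
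The set $E_0=\{x\in\Omega:\partial u(x)\cap\mathcal S\ne\emptyset\}$ is relatively closed. It has Hausdorff dimension at most $n-3$, by \eqref{eq:hol}. The set $\{x\in\Omega:\dim\partial u(x)\ge2\}$ is countably $\HH^{n-2}$-rectifiable, as for every convex function \cite{AAC}.

By Lemma \ref{lem:K}, every other point of $E$ is $Dv(y_0)$ for an edge point $y_0$ as in case (I) or (II). These points $y_0$ lie on finitely many $(n-2)$-planes. By Proposition \ref{prop:edge}, the restriction of $Dv$ to the corresponding plane is pointwise Lipschitz at each of them. So they form a countable union of sets on which $Dv$ is Lipschitz. This proves the rectifiability of $E$.

Now let $x_0\in\Sigma\setminus(A\cup E_0)$. By Lemma \ref{lem:K}(b), we are in case (I) and $W$ is not convex. The uniform expansion in Proposition \ref{prop:edge} shows that $Dv$ is a $C^{1,1/6}$ embedding of a neighbourhood of $y_0$ in $y_0+L$. By Lemma \ref{lem:K}(b), its image contains all points of $\Sigma\setminus A$ near $x_0$.

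Conversely, let $y$ be a base point. Then $\partial u(Dv(y))=\{y\}$, since otherwise the limit $v_\infty$ in Lemma \ref{lem:blow} would vanish on a ray. So $Dv(y)\notin A$. Points $z\notin\Os$ near $y$ are not extreme in $\partial u(Dv(z))$, so $Dv(z)\in A$. Hence $Dv(y)\in\Sigma\setminus A$.
\end{proof}

\section{A remaining question}\label{sec:conj}

In the plane, the exceptional set in \cite{CLL} is finite. The exact analogue in $\R^n$ is the following statement, which we have not been able to prove.

\begin{conjecture}
If $\Omega^*$ is polyhedral, then $\HH^{n-2}(E\cap X)<\infty$ for every compact set $X\subset\Omega$.
\end{conjecture}

Theorem \ref{thm:main} gives the corresponding Minkowski bound with a loss $r^{-\ep}$, and $\sigma$-finiteness for simple edges. What is missing is control of the constant in Proposition \ref{prop:edge} as $x_0$ approaches $E_0$ or the set where $\dim\partial u\ge2$, together with a matching bound for the latter set near the images of the edges.

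\section{Appendix}\label{sec:app}

The first lemma is a form of the Alexandrov--Bakelman--Pucci argument for a pair of convex functions; compare \cite{S}.

\begin{lemma}\label{lem:abp}
Let $v_1,v_2$ be convex in a ball $O$ and smooth in an open set $O'\subset O$, with $\mu_{v_1}(O\setminus O')=0$. Suppose that $v_1-v_2-p\cdot y$ attains its infimum over $O$ for every $p$ in a closed ball $B$. Let $Z$ be the set of the minimum points. Then
\[
|B|\le\int_{Z\cap O'}\big((\det D^2v_1)^{1/n}-(\det D^2v_2)^{1/n}\big)^n\,dy .
\]
\end{lemma}

\begin{proof}
Let $\Theta$ be the convex envelope of $v_1-v_2$ in $O$, so that $B\subset\partial\Theta(Z)$. We have $\Theta+v_2\le v_1$, with equality on $Z$. Hence
\[
\mu_\Theta(Z\setminus O')\le\mu_{\Theta+v_2}(Z\setminus O')\le\mu_{v_1}(Z\setminus O')=0 .
\]
So almost every $p\in B$ belongs to $D(v_1-v_2)(Z\cap O')$. On $Z\cap O'$ we have $D^2v_1\ge D^2v_2$. The area formula and Minkowski's determinant inequality finish the proof.
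\end{proof}

\begin{lemma}\label{lem:liou}
Let $\CC=W\times\R^{n-2}$, where $W$ is a closed sector of angle in $(0,2\pi]$. Let $v:\R^n\to\R$ be convex and homogeneous of degree two, with $\mu_v=f\chi_\CC\,dy$ for a constant $f>0$. Then $v$ is a positive definite quadratic form on $\CC$.
\end{lemma}

\begin{proof}
Since $\mu_v\ne0$, the domain of $v^*$ has interior points. So the graph of $v$ contains no line.

\emph{Step 1. Smoothness in the interior of $\CC$.} We recall the argument of \cite{C92}. Subtract a supporting plane at an interior point $\bar y$, and suppose $K=\{v=0\}\ne\{\bar y\}$. As $K$ contains no line, there is an affine function $\ell\ge0$ on $K$ that vanishes at exactly one point $z\in K$ and has bounded sublevel sets in $K$.

Fix $T>\ell(\bar y)$. For small $\eta$, the sets $S=\{v<\eta(T-\ell)\}$ are uniformly bounded and contain $\bar y$. So a fixed fraction of $S$ lies in a ball on which $\mu_v=f\,dy$, and hence $|S|^2\le C\eta^n$. On the other hand, $\inf_S\ell\to0=\ell(z)$ as $\eta\to0$, while $\osc_S\ell\ge c$. Alexandrov's estimate at $z$ then gives $(\eta T)^n\le o(1)|S|^2$, a contradiction. So $v$ is strictly convex, and therefore smooth, in the interior of $\CC$.

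\emph{Step 2. The derivative $v_e$ is linear on $\CC$ for each unit vector $e\in\{0\}\times\R^{n-2}$.} We use the following form of Pogorelov's estimate \cite[Section 1]{C96}. If the density of $\mu_v$ is bounded and invariant under translation along $e$, then $v_{ee}$ is locally bounded above in every bounded set $\{v<\ell\}$, with $\ell$ affine. It is obtained by smooth approximation, since Pogorelov's computation differentiates the equation only in the direction $e$.

Let $B$ be a closed ball in the interior of $\dom v^*$. For $p\in B$ we have $v-p\cdot y\ge c|y|-C$, so $\{v<p\cdot y+1\}$ is a bounded neighbourhood of $0$. Put $v^h=\frac12(v(\cdot+he)+v(\cdot-he))$. By the estimate and homogeneity,
\[
M:=\sup_{y\in\R^n,\ h>0}2h^{-2}(v^h-v)(y)<\infty .
\]
Let $g_h=\frac M2-h^{-2}(v^h-v)\ge0$. By homogeneity, there are $h_k\to0$ and $|z_k|\le1$ with $\kappa_k:=g_{h_k}(z_k)+1/k\to0$.

For $p\in B$, the function $g_{h_k}+\kappa_k(v-p\cdot y)$ attains its minimum. Comparing with its value at $z_k$, we see that the minimum points lie in a fixed ball and satisfy $g_{h_k}\le C\kappa_k$. Let $Z_k$ be the set of these points. In the interior of $\CC$ we have $\det D^2v^{h_k}\ge f$. Apply Lemma \ref{lem:abp} with $v_1=(1+\kappa_kh_k^2)v$, $v_2=v^{h_k}$ and the ball $\kappa_kh_k^2B$. It gives $|B|\le f|Z_k\cap\CC|$.

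So $Z_k$ meets a fixed compact subset of the interior of $\CC$. In the limit, $v_{ee}$ attains its upper bound $M$ at an interior point. The interior of $\CC$ is connected, and there
\[
v^{ij}D_{ij}v_{ee}=v^{ik}v^{jl}v_{eij}v_{ekl}\ge0 .
\]
The strong maximum principle gives $v_{ee}\equiv M$, and then $D^2v_e\equiv0$.

\emph{Step 3. The planar factor.} By Step 2, after a shear preserving $\CC$, $v$ is the sum of a quadratic form on $\R^{n-2}$ and a function $r^2g(\phi)$ on $W$, in polar coordinates. The latter has a positive definite Hessian with constant determinant $4g^2+2gg''-(g')^2$. Differentiating gives $g(g'''+4g')=0$. Since $g>0$ in the interior of $W$, the function $r^2g$ is a quadratic form.
\end{proof}

\end{document}
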